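\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Per}{\operatorname{Per}}

\title{Hyperbolicity and stability for conformally symplectic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a conformally symplectic star diffeomorphism, in any dimension, satisfies Axiom A and has no cycles. We deduce the $C^1$ stability conjecture for conformally symplectic maps. The first result holds for an arbitrary diffeomorphism of a symplectic manifold, even when the star property is only tested against Hamiltonian perturbations.
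\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stability and Axiom A}
A dynamical system is \emph{structurally stable} if all nearby systems are topologically conjugate to it. It is \emph{$\Omega$-stable} if this holds on the non-wandering sets. Palis and Smale \cite{PS} conjectured that these topological properties force uniform hyperbolicity. In the $C^1$ topology, Ma\~n\'e \cite{Ma2} proved that structurally stable diffeomorphisms satisfy Axiom A, and Palis \cite{P} extended this to $\Omega$-stable ones.

When a system carries a geometric structure, it is natural to compare it only with systems that carry the same structure. Stability is then a weaker hypothesis, and the theorems above do not apply. The conjecture has to be proved again in each class. This was done by Newhouse \cite{N} for symplectic diffeomorphisms, by Arbieto and Catalan \cite{AC} for volume-preserving ones, and by Contreras and Mazzucchelli \cite{CM} for geodesic flows of surfaces. In all these classes every point is non-wandering, and the stable systems are the Anosov ones.

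\subsection{Star systems with friction}
A diffeomorphism is a \emph{star} system if no nearby diffeomorphism has a non-hyperbolic periodic orbit. Franks \cite{F} showed that $\Omega$-stable diffeomorphisms are star systems. That star systems satisfy Axiom A and have no cycles was proved by Ma\~n\'e \cite{Ma1} on surfaces, and by Aoki \cite{A} and Hayashi \cite{H1} in general. Hayashi's connecting lemma \cite{H2} later led to a shorter argument.

A map $f$ of a symplectic manifold $(M,\omega)$ is \emph{conformally symplectic} if $f^*\omega=\lambda\omega$ for a constant $\lambda>0$. The basic example is the period map of a periodically forced Hamiltonian system with friction proportional to the momentum. Conformally symplectic systems have a KAM theory \cite{CCL} and an Aubry--Mather theory \cite{MS}. We are not aware of a proof of the stability conjecture for them. They fall between the two known cases. Their perturbations are as constrained as in the symplectic case. On the other hand, when $\lambda<1$ their periodic orbits can have different indices and their attractors have zero volume, so the conservative arguments are not available.

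In this paper we prove the star theorem and the stability conjecture for conformally symplectic maps of any dimension. The star theorem uses no property of $f$ at all: we show that any diffeomorphism that is not Axiom A without cycles can be made to bifurcate by a \emph{Hamiltonian} perturbation. On symplectic manifolds, this one statement contains both the theorem of Aoki and Hayashi and the fact, due to Newhouse, that symplectic star maps are Anosov.

The global argument is the induction on the index of Ma\~n\'e and Hayashi \cite{Ma2,H2}. We supply its two perturbative inputs. In \S\ref{ss:lin} we show that symplectic perturbations along periodic orbits detect as much weak hyperbolicity as arbitrary ones. In \S\ref{ss:close} we prove a closing and connecting lemma for Hamiltonian perturbations of arbitrary maps, following the perturbation boxes of \cite{H2,BC,ABC}. There we replace the linear algebra of Pugh and Robinson \cite{PR} by a short variational argument (Lemma \ref{l:iso}).

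We do not treat autonomous conformally symplectic flows. Their Poincar\'e maps preserve a contact structure, and the analogue of Lemma \ref{l:elem}(a) is not available for them.

\section{Basic definitions and statement of the results}

\subsection{Maps and their perturbations}
Let $(M,\omega)$ be a symplectic manifold of dimension $n\ge 2$, with a Riemannian metric. Throughout, $f$ is a $C^1$ diffeomorphism of $M$ and $W$ is a compact set with $f(W)\subset\operatorname{int}W$. If $M$ is closed we may take $W=M$. The \emph{attractor} is $A(f)=\bigcap_{k\ge0}f^k(W)$. We write $\Per(f)$ and $\Omega(f)$ for the sets of periodic and non-wandering points in $W$. Periods are least periods.

Let $\mathcal S$ be the group of $C^1$ symplectic diffeomorphisms that are the identity outside $W$. With the $C^1$ topology it is a Baire space. Let $\mathcal H\subset\mathcal S$ be the subgroup of smooth Hamiltonian diffeomorphisms generated by functions supported in $W$. For $h\in\mathcal S$, the map $hf$ still sends $W$ into its interior. If $f$ is conformally symplectic, then so is $hf$, with the same factor.

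\begin{definition}
The map $f$ is an \textbf{$\mathcal H$-star system} if there is a neighbourhood $\mathcal U$ of $\id$ in $\mathcal H$ such that, for every $h\in\mathcal U$, all points of $\Per(hf)$ are hyperbolic.
\end{definition}

A map that has the star property among conformally symplectic maps is thus an $\mathcal H$-star system.

\subsection{Invariant splittings and hyperbolicity}
Let $\Lambda$ be an invariant set. An invariant splitting $T_\Lambda M=E\oplus F$ into subbundles of constant rank is \emph{$m$-dominated} if
\[
\|Df^m|_{E(x)}\|\cdot\|Df^{-m}|_{F(f^mx)}\|\le 1/2\qquad\text{for all }x\in\Lambda .
\]
Such a splitting extends to $\overline\Lambda$. It also continues to a nearby dominated splitting over all orbits of nearby maps that stay close to $\overline\Lambda$. A compact invariant set is \emph{hyperbolic} if it has a splitting with $E$ uniformly contracted and $F$ uniformly expanded. Its \emph{index} is $\dim E$. A \emph{basic set} is a transitive, locally maximal hyperbolic set. We denote by $P_i$ the set of hyperbolic points of $\Per(f)$ of index $i$.

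The map $f$ satisfies \emph{Axiom A} if $\Omega(f)=\overline{\Per(f)}$ and this set is a finite disjoint union of basic sets. A \emph{cycle} is a family $(\Lambda_j)_{j\in\mathbb Z/s}$ of distinct sets among these, together with points $z_j\in W^u(\Lambda_j)\cap W^s(\Lambda_{j+1})\setminus\Omega(f)$. The \emph{strong transversality condition} asks that $W^u(x)$ and $W^s(x')$ be transverse for all $x,x'\in\Omega(f)$. We use the standard theory of hyperbolic sets as presented in \cite{S}.

\subsection{Statement of the results}

\begin{maintheorem}\label{t:star}
Every $\mathcal H$-star system satisfies Axiom A and has no cycles. In particular, this holds for conformally symplectic star diffeomorphisms.
\end{maintheorem}

The bifurcation that detects the lack of hyperbolicity can always be taken of the same kind.

\begin{maincorollary}\label{c:one}
Either $f$ satisfies Axiom A and has no cycles, or there are $h\in\mathcal H$ arbitrarily close to $\id$ such that $hf$ has a periodic orbit with eigenvalue $1$.
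\end{maincorollary}

\begin{definition}
The map $f$ is \textbf{symplectically $\Omega$-stable} if $hf|_{\Omega(hf)}$ is topologically conjugate to $f|_{\Omega(f)}$ for all $h\in\mathcal S$ close to $\id$. It is \textbf{symplectically structurally stable} if the same holds for $hf|_{A(hf)}$ and $f|_{A(f)}$.
\end{definition}

These properties follow from the corresponding ones in the space of conformally symplectic maps with a given factor. We do not ask the conjugacy to be close to the identity.

\begin{maintheorem}\label{t:stab}
\begin{enumerate}
\item[(a)] If $f$ is symplectically $\Omega$-stable or symplectically structurally stable, then it satisfies Axiom A and has no cycles.
\item[(b)] If $f$ is conformally symplectic and symplectically structurally stable, then it also satisfies the strong transversality condition.
\end{enumerate}
\end{maintheorem}

\section{Star systems are hyperbolic - proof of Theorem \ref{t:star}}

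\subsection{Periodic orbits under Hamiltonian perturbations}\label{ss:lin}
We begin with the elementary perturbations. Part (b) is the form of Franks' lemma \cite{F} that we need.

\begin{lemma}\label{l:elem}
For every $\delta>0$ there is $\theta\in(0,1)$ such that the following holds for every ball $B=B(x,r)\subset W$ with $r\le\theta$.
\begin{enumerate}
\item[(a)] If $d(x,y)\le\theta r$, some $h\in\mathcal H$ supported in $B$ sends $x$ to $y$.
\item[(b)] If $v,v'\in T_xM$ and $|v'-v|\le\theta|v|$, some $h\in\mathcal H$ supported in $B$ fixes $x$ and satisfies $Dh(x)v=v'$.
\item[(c)] If $E,F\subset T_xM$ have complementary dimensions, some $h\in\mathcal H$ supported in $B$ fixes $x$ and satisfies $Dh(x)E\cap F=0$.
\end{enumerate}
In each case $h$ is joined to $\id$ by a path in $\mathcal H$ that is supported in $B$ and stays $\delta$-close to $\id$.
\end{lemma}

\begin{proof}
Use a finite Darboux atlas of $W$. For (a), cut off at scale $r$ the linear Hamiltonian that generates the translation by $y-x$. The result has $C^2$ norm $O(\theta)$.

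For $v\neq0$, the map $X\mapsto Xv$ from $\mathfrak{sp}(n,\mathbb R)$ to $\mathbb R^n$ is onto. So in (b) we have $v'=e^Xv$ with $\|X\|=O(\theta)$, and we cut off the quadratic Hamiltonian of $X$.

In (c), suppose that $0\ne v\in E\cap F$. Then $E+F\neq T_xM$, and we can choose $X$ with $Xv\notin E+F$. For small $t\ne0$ we get $\dim(e^{tX}E+F)>\dim(E+F)$. Repeating this gives a symplectic matrix, arbitrarily close to the identity, that makes $E$ transverse to $F$. We realize it as in (b).
\end{proof}

A product of such maps with disjoint supports is still $\delta$-close to $\id$, and so is the corresponding path.

\begin{lemma}\label{l:unif}
Let $f$ be an $\mathcal H$-star system. There are a neighbourhood $\mathcal U_0$ of $\id$ in $\mathcal H$, an integer $m$ and $c>0$ with the following property. If $g=hf$ with $h\in\mathcal U_0$ and $p\in\Per(g)$, then the splitting $E^s\oplus E^u$ along the orbit of $p$ is $m$-dominated, and the functions
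\[
\log\|Dg^m|_{E^s}\|\qquad\text{and}\qquad\log\|Dg^{-m}|_{E^u}\|
\]
have mean at most $-c$ on the $g^m$-orbit of $p$.
\end{lemma}

\begin{proof}
We use \cite[Lemma II.3]{Ma1}. It concerns a family of periodic sequences of matrices, uniformly bounded together with their inverses, for which there is $\epsilon>0$ such that every $\epsilon$-perturbation with the same period has hyperbolic product. It gives $m$, $C>0$ and $\kappa<1$ such that the hyperbolic splittings are $m$-dominated. Moreover, for a sequence of period $\tau\ge m$, the product of the norms of $[\tau/m]$ consecutive blocks of length $m$ on $E^s$ is at most $C\kappa^{[\tau/m]}$, and likewise for the inverses on $E^u$.

We check the hypothesis for the sequences $A_k=Dg(g^kp)$, written in orthonormal frames. Choose $\mathcal U_0$ and $\delta$ so that $h'h\in\mathcal U$ whenever $h\in\mathcal U_0$ and $h'\in\mathcal H$ is $\delta$-close to $\id$. Let $p$ have period $\tau$, and suppose that an $\epsilon$-perturbation $(B_k)$ of $(A_k)$ has an eigenvalue of modulus one.

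We first make this eigenvalue real, as in \cite[\S6]{BC}. If it equals $e^{i\Theta}\neq\pm1$, it gives a periodic sequence of planes $\Pi_k$ with $B_k\Pi_k=\Pi_{k+1}$. The return map on $\Pi_0$ has determinant one, so we can orient the planes in such a way that every $B_k$ preserves orientation. Compose each $B_k$ with the rotation of $\Pi_{k+1}$ by an angle $t$, extended by the identity on $\Pi_{k+1}^\perp$. As long as the return map on $\Pi_k$ is elliptic, it has the form $Q_kR_{\Theta(t)}Q_k^{-1}$, where $R_\Theta$ is a rotation and $\det Q_k=1$. Differentiating its trace gives
\[
-2\,\Theta'\sin\Theta=\sum_k\tr\big(R_{\pi/2}Q_kR_\Theta Q_k^{-1}\big)=-\sin\Theta\sum_k\tr(Q_k^*Q_k).
\]
Hence $\Theta'\ge\tau$, and the return map has an eigenvalue $\pm1$ for some $t\in[0,\pi/\tau]$.

In all cases we obtain non-zero vectors $v_0,\dots,v_\tau=\pm v_0$ with
\[
|v_{k+1}-A_kv_k|\le C'(\epsilon+1/\tau)\,|A_kv_k| ,
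\]
where $C'$ is uniform. If $\epsilon$ is small and $\tau$ is at least some $\tau_0$, we can apply Lemma \ref{l:elem}(b) in disjoint balls around the points of the orbit. We get a map $h'hf$ for which $p$ has an eigenvalue $\pm1$, contradicting the star property.

The map $f$ has finitely many orbits of period less than $\tau_0$. After shrinking $\mathcal U_0$, the orbits of $g$ of such periods are their continuations. So the hypothesis also holds for them, after reducing $\epsilon$.

Ma\~n\'e's lemma now gives the domination, and it gives the bound on the means for all large periods. The remaining periods are bounded. To include them we shrink $\mathcal U_0$ again and replace $m$ by a multiple.
\end{proof}

\subsection{Closing chains by Hamiltonian perturbations}\label{ss:close}
In this subsection $f$ need not be a star system. The next lemma splits one jump into many steps, each of which is small compared with the room available at that time. Its proof is the usual argument for radial isotropic position (see Barthe \cite{B} and Forster \cite{Fo}).

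\begin{lemma}\label{l:iso}
Let $T_1,\dots,T_N$ be isomorphisms from an $n$-dimensional space $E$ to Euclidean spaces. There are a Euclidean norm on $E$ and positive symmetric operators $S_1,\dots,S_N$ on $E$ such that $\sum_iS_i=I$ and
\[
|T_iS_iv|\le\frac nN\,m_i|v|\quad\text{for all }v\in E,\qquad\text{where }m_i=\|T_i^{-1}\|^{-1}.
\]
\end{lemma}

\begin{proof}
For a Euclidean norm on $E$, put $G_i=T_i^{-1}(T_i^{-1})^*$. Consider the function $\sum_i\log\tr G_i$ on the set of Euclidean norms with a given volume form. Each term is bounded below and tends to $+\infty$ when the norm leaves every compact set. So there is a minimum. At the minimum, $\sum_i\tr(XG_i)/\tr G_i=0$ for every symmetric $X$ of trace zero. Therefore $\sum_iG_i/\tr G_i=(N/n)I$. Put $S_i=(n/N)\,G_i/\tr G_i$. Since $\tr G_i\ge\|T_i^{-1}\|^2$,
\[
|T_iS_iv|=\frac nN\,\frac{|(T_i^{-1})^*v|}{\tr G_i}\le\frac nN\,\frac{|v|}{\|T_i^{-1}\|}.\qedhere
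\]
\end{proof}

Given disjoint open sets $V_1,\dots,V_s$, a \emph{chain} is a sequence $(x_k)$ in $W$, indexed by $\mathbb Z$ or by a finite cyclic group, with two properties. It meets some $V_j$. For each $k$, either $x_{k+1}=f(x_k)$, or $x_k$ and $f^{-1}(x_{k+1})$ lie in the same $V_j$.

\begin{proposition}\label{p:close}
Let $z_1,\dots,z_s\in A(f)$ be non-periodic points on distinct orbits. Let $\mathcal V$ be a neighbourhood of $\id$ in $\mathcal H$, let $\varphi$ be a continuous function on $W$, and let $\epsilon>0$. For every large $N$ there are arbitrarily small neighbourhoods $V_j\subset Q_j$ of $z_j$ with the following property.

Put $\mathcal T=\bigcup_j\bigcup_{i=0}^Nf^i(Q_j)$, and consider a chain with finitely many terms in $\mathcal T$. Then there are a map $h$, supported in $\mathcal T$ and joined to $\id$ by a path in $\mathcal V$, and an orbit $O$ of $hf$ such that:
\begin{enumerate}
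\item $O$ meets some $Q_j$, and $O\setminus\mathcal T$ is contained in the chain;
\item if the chain is indexed by $\mathbb Z$, then $O$ has the same two tails;
\item if the chain is cyclic, then $O$ is periodic of period larger than $N$, and the mean of $\varphi$ on $O$ is at least its mean on the chain minus $\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\delta$ so that all elements of $\mathcal H$ that are $\delta$-close to $\id$ lie in $\mathcal V$. Let $\theta$ be given by Lemma \ref{l:elem}. A constant $K$ depending only on $n$ is defined below. Take $N$ with
\begin{equation}\label{e:N}
(3/\theta)^{2K}\,n/N<1/2 .
\end{equation}

\emph{Tiles.} Fix $z=z_j$. Apply Lemma \ref{l:iso} to $T_i=Df^i(z)$, and identify a neighbourhood of $z$ with a neighbourhood of $0$ in $T_zM$, endowed with the resulting norm. Let $Q=Q_j$ be the open ball of radius $\rho$ centred at $0$. For small $\rho$, the \emph{floors} $f^i(Q_j)$, with $0\le i\le N$ and $1\le j\le s$, are pairwise disjoint small subsets of $W$. We may assume that $\varphi$ varies by less than $\epsilon$ on each of them, and that
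\begin{equation}\label{e:lin}
\tfrac12|T_iv|\le|Df^i(x)v|\le2|T_iv|\qquad(x\in Q,\ 1\le i\le N).
\end{equation}

Put $\ell(x)=\rho-|x|$. Take a maximal set of \emph{centres} in $Q$, containing $0$, such that $|c-c'|\ge\frac1{100}\min(\ell(c),\ell(c'))$ for $c\neq c'$. The balls $B(c,\ell(c)/100)$ cover $Q$. Partition $Q$ into \emph{tiles}, one inside each of these balls, so that the tile of $0$ is $V_j=B(0,\rho/100)$. Write $\widehat B_c=B(c,\ell(c)/2)\subset Q$. If $\widehat B_c$ meets $\widehat B_{c'}$, then $1/3\le\ell(c')/\ell(c)\le3$. Comparing volumes, each $\widehat B_c$ meets at most $K=K(n)$ of these balls, itself included.

\emph{Splitting.} Given indices $k<l$, a sequence splits into two. One is the cyclic sequence $(x_{k+1},\dots,x_l)$. The other is what remains, with $x_k$ followed by $x_{l+1}$. For a sequence indexed by $\mathbb Z$ we always keep the second one. For a cyclic sequence we keep one on which the mean of $\varphi$ has not decreased.

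\emph{Step 1.} If $x_k\in Q_j$, then $x_k$ and $f^{-1}(x_{k+1})$ lie in the same tile. If two terms $x_k,x_l$ lie in the same tile, we split at $k,l$, which preserves this property. After finitely many splittings, each tile contains at most one term.

\emph{Step 2.} Let $a=x_k$ lie in the tile of $c$, and put $b=f^{-1}(x_{k+1})$. Then $x_{k+i}=f^i(b)$ for $1\le i\le N+1$. Put $a_0=a$ and
\[
a_i=a+(S_1+\dots+S_i)(b-a),\qquad 1\le i\le N .
\]
We have $a_N=b$. Since $0\le S_1+\dots+S_i\le I$, we also have $|a_i-c|\le3\ell(c)/100$. Replace $x_{k+i}$ by $f^i(a_i)$ for $1\le i\le N$. Doing this for all tiles changes the mean of $\varphi$ by less than $\epsilon$.

In the $i$-th floor the sequence now \emph{jumps} from $u=f^i(a_{i-1})$, the image of one term, to the next term $v=f^i(a_i)$. We count this as a jump even if $u=v$. Call these the \emph{original} jumps, and give such a jump the \emph{radius} $r=m_i\ell(c)/10$. By Lemma \ref{l:iso} and \eqref{e:lin},
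\begin{equation}\label{e:room}
d(u,v)\le\frac nN\,r\qquad\text{and}\qquad B(u,r)\subset f^i(\widehat B_c).
\end{equation}

\emph{Step 3.} We now merge jumps that are too close to each other. At each stage, a jump $u\to v$ carries a set of original jumps of the same floor, its \emph{constituents}. It also carries a number $\sigma$ such that $v$ and the starting points of all constituents lie within distance $\sigma$ of $u$. Initially a jump is its own only constituent, and $\sigma=rn/N$.

Suppose that two jumps $u\to v$ and $u'\to v'$ of the same floor satisfy
\[
B(u,\sigma/\theta)\cap B(u',\sigma'/\theta)\ne\emptyset .
\]
Split the sequence at these two jumps. The part we keep has a new jump, which is $u\to v'$ or $u'\to v$. Give it the constituents of both jumps and the number $3\max(\sigma,\sigma')/\theta$.

By induction, a jump with $w$ constituents satisfies $\sigma\le(3/\theta)^{w-1}r_*n/N$, where $r_*$ is the largest radius of a constituent. Let $u_*$ be the starting point of that constituent. If $w\le2K$, then by \eqref{e:N} the ball $B(u_*,r_*)$ contains $B(u,\sigma/\theta)$, and hence the starting points of all constituents. The constituents come from distinct tiles, so \eqref{e:room} and the definition of $K$ give $w\le K$. Since a merger only adds two values of $w$, we have $w\le K$ throughout.

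The number of jumps decreases, so the process stops. At the end the balls $B(u,\sigma/\theta)$ are pairwise disjoint, and each lies in its floor. Apply Lemma \ref{l:elem}(a) in each ball to send $u$ to $v$, and let $h$ be the product. If the image under $f$ of a term lies in a floor with $i\ge1$, it is the starting point of a jump. Otherwise it is fixed by $h$. So the final sequence is an orbit of $hf$. Every splitting leaves a term in $\mathcal T$, and the floors are traversed in order from $0$ to $N$. This gives (1)--(3).
\end{proof}

\subsection{Global hyperbolicity}
From now on $f$ is an $\mathcal H$-star system. Suppose that $\overline{P_l}$ is hyperbolic. Nearby points of $P_l$ are then homoclinically related, so $\overline{P_l}$ has local product structure. It is therefore a finite disjoint union of basic sets, and it has a hyperbolic continuation for nearby maps.

\begin{lemma}\label{l:count}
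If $\overline{P_l}$ is hyperbolic, there is an open neighbourhood $\mathcal V$ of $\id$ in $\mathcal H$ with the following property. If $h$ is joined to $\id$ by a path in $\mathcal V$, then every periodic point of $hf$ of index $l$ lies in the continuation of $\overline{P_l}$.
\end{lemma}

\begin{proof}
Take $\mathcal V\subset\mathcal U_0$ so small that the continuation exists. Along the path $h_t$, the fixed points of $(h_tf)^k$ are hyperbolic and stay in a compact subset of $\operatorname{int}W$. So the number of those of index $l$ is finite and independent of $t$. The continuation of $\overline{P_l}$ already contains that many.
\end{proof}

\begin{lemma}\label{l:disj}
If $\overline{P_l}$ is hyperbolic, then $\overline{P_l}\cap\overline{P_i}=\emptyset$ for $i\ne l$.
\end{lemma}

\begin{proof}
Suppose that points $p_k\in P_i$ accumulate on a basic set $\Lambda$ of $\overline{P_l}$. Let $U$ be a compact neighbourhood of $\Lambda$ whose maximal invariant set is $\Lambda$. The orbit of $p_k$ leaves $U$. Let $a_k$ and $b_k$ be its first forward and first backward iterates outside $\operatorname{int}U$. Along a subsequence they converge to points $a\in W^u(\Lambda)\setminus\Lambda$ and $b\in W^s(\Lambda)\setminus\Lambda$.

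We claim that, for some $h$ as in Lemma \ref{l:count} that is the identity near $\Lambda$, the map $hf$ has a point
\[
y\in W^u(\Lambda)\cap W^s(\Lambda)\setminus\Lambda .
\]
If $a$ and $b$ are on the same orbit, take $h=\id$. Otherwise apply Proposition \ref{p:close} with $z_1=a$, $z_2=b$ and $\overline{\mathcal T}\cap\Lambda=\emptyset$. The chain follows the backward orbit of $a$ up to $a$, then the orbit of $p_k$ from $f(a_k)$ to $b_k$, and then the forward orbit of $f(b)$. It is a chain for large $k$, and the claim follows.

The point $y$ lies in $W^u(x)\cap W^s(x')$ for some $x,x'\in\Lambda$, and it is isolated in the closure of its orbit. By Lemma \ref{l:elem}(c), a further arbitrarily small perturbation at $y$ makes this intersection transverse. The union of $\Lambda$ and the orbit of $y$ is then a chain transitive hyperbolic set of index $l$. By shadowing, there are periodic orbits of index $l$ that pass arbitrarily close to both $y$ and $\Lambda$. They lie neither in $\Lambda$ nor in the continuation of another basic set of $\overline{P_l}$. This contradicts Lemma \ref{l:count}.
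\end{proof}

We need one more result of Ma\~n\'e. It involves no perturbation, and only a neighbourhood of $\Lambda$.

\begin{theorem}[{\cite[Theorem II.1]{Ma2}}]\label{t:mane}
Let $\Lambda$ be a compact invariant set of a $C^1$ diffeomorphism $g$, with $\Omega(g|_\Lambda)=\Lambda$. Let $E\oplus F$ be a dominated splitting over $\Lambda$ with $E$ uniformly contracted. Suppose that, for some $c>0$ and a dense set of $x\in\Lambda$,
\[
\liminf_{k\to\infty}\frac1k\sum_{j=1}^k\log\|Dg^{-1}|_{F(g^jx)}\|\le-c .
\]
Then one of the following holds.
\begin{enumerate}
\item $F$ is uniformly expanded.
\item For every $\epsilon>0$, every small neighbourhood of $\Lambda$ contains a periodic orbit on which $\log\|Dg^{-1}|_{\widehat F}\|$ has mean in $[-\epsilon,0)$. Here $\widehat E\oplus\widehat F$ is the continuation of the splitting.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:hyp}
The sets $\overline{P_0},\dots,\overline{P_n}$ are hyperbolic and pairwise disjoint.
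\end{lemma}

\begin{proof}
We argue by induction. Suppose that $\overline{P_l}$ is hyperbolic for all $l<i$. By Lemma \ref{l:disj}, these sets are disjoint from $\overline{P_i}$. By Lemma \ref{l:unif}, the hyperbolic splitting over $P_i$ extends to a dominated splitting $E\oplus F$ over $\overline{P_i}$, with $\dim E=i$.

Suppose that $E$ is not uniformly contracted. Then some ergodic measure $\mu$ on $\overline{P_i}$ has a non-negative Lyapunov exponent along $E$. Let $\varphi$ be a continuous extension of $\log\|Df^m|_E\|$ to $W$. By subadditivity, $\int\varphi\,d\mu\ge0$. If $\mu$ were carried by a periodic orbit, domination would force its index to be less than $i$. This is excluded by disjointness. So $\operatorname{supp}\mu$ contains a non-periodic point $z$.

Apply Proposition \ref{p:close} at $z$. As the cyclic chain, take a long segment of a $\mu$-typical orbit between two visits to $V_1$. Letting $\mathcal V$, $\epsilon$ and $Q_1$ shrink, we obtain maps $g_k=h_kf\to f$ and periodic orbits $O_k$ of $g_k$. These orbits lie in shrinking neighbourhoods of $\operatorname{supp}\mu$, and the mean of $\varphi$ on $O_k$ is at least $-1/k$.

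For large $k$, Lemma \ref{l:count} shows that the index of $O_k$ is at least $i$. The continuation $E_k$ of $E$ over $O_k$ corresponds to the $i$ eigenvalues of smallest modulus, so $E_k\subset E^s$. By Lemma \ref{l:unif}, the mean of $\log\|Dg_k^m|_{E_k}\|$ on $O_k$ is at most $-c$. But this function differs from $\varphi$ by $o(1)$ on $O_k$, which is a contradiction. So $E$ is uniformly contracted.

Now apply Theorem \ref{t:mane} to $g=f^m$ and $\Lambda=\overline{P_i}$. Its hypotheses hold by Lemma \ref{l:unif}. A periodic orbit as in (2) has $\widehat E=E^s$ and $\widehat F=E^u$, and for $\epsilon<c$ it contradicts Lemma \ref{l:unif}. So $F$ is uniformly expanded, and $\overline{P_i}$ is hyperbolic. Disjointness follows from Lemma \ref{l:disj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:star}]
By Lemma \ref{l:hyp}, the set $P=\overline{\Per(f)}$ is a finite disjoint union of basic sets. We claim that there is no family $(z_j)_{j\in\mathbb Z/s}$ of points of $A(f)\setminus P$, on distinct orbits, such that for each $j$ some orbit goes in positive time from any neighbourhood of $z_j$ to any neighbourhood of $z_{j+1}$.

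Suppose that such a family exists. Fix a compact neighbourhood $U$ of $P$ that contains no $z_j$. By Lemma \ref{l:count}, there is $\mathcal V$ such that $\Per(hf)\subset U$ for all $h$ joined to $\id$ in $\mathcal V$. Apply Proposition \ref{p:close} with the sets $Q_j$ disjoint from $U$. The assumption provides a cyclic chain, so we obtain a periodic orbit of $hf$ that meets some $Q_j$. This contradiction proves the claim.

The claim with $s=1$ gives $\Omega(f)=P$, so $f$ satisfies Axiom A. Now let $(\Lambda_j,z_j)$ be a cycle. We have $z_j\in W^s(\Lambda_{j+1})$ and $z_{j+1}\in W^u(\Lambda_{j+1})$. Transitivity of $\Lambda_{j+1}$ and shadowing give orbits from any neighbourhood of $z_j$ to any neighbourhood of $z_{j+1}$. The claim excludes this, so there are no cycles.
\end{proof}

We close the section with the proof of the corollary.

\begin{proof}[Proof of Corollary \ref{c:one}]
Suppose that the first alternative fails. By Theorem \ref{t:star}, some $g=hf$ arbitrarily close to $f$ has a point $p$ of period $\tau$ such that $A=Dg^\tau(p)$ has an eigenvalue $e^{2\pi i\alpha}$. We may assume that $\alpha\notin\mathbb Z$. Identify a corresponding invariant plane or line with $\mathbb C$ or $\mathbb R$, so that $A$ acts on it as multiplication by $e^{2\pi i\alpha}$.

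Choose a reduced fraction $a/q$ with $q|\alpha-a/q|$ as small as we wish, and put $v_j=e^{2\pi ija/q}$ for $j\in\mathbb Z/q$. These vectors are at least $1/q$ apart, and $|Av_j-v_{j+1}|\le2\pi|\alpha-a/q|$. Work in a Darboux chart centred at $p$. For small $t>0$, the distance from $g^\tau(tv_j)$ to $tv_{j+1}$ is an arbitrarily small multiple of $t/q$. By Lemma \ref{l:elem}(a), a small perturbation turns the points $tv_j$ into points of one orbit of period $q\tau$.

For the perturbed map, the derivative of the $\tau$-th iterate at $tv_j$ is close to $A$. So it sends $v_j$ close to $v_{j+1}$. By Lemma \ref{l:elem}(b), a further small perturbation makes it send $v_j$ exactly to $v_{j+1}$. The orbit then has eigenvalue $1$.
\end{proof}

\section{The stability conjecture - proof of Theorem \ref{t:stab}}

In both parts we find two perturbations of $f$ that cannot be conjugate, as Franks \cite{F} and Robinson \cite{R} did for unconstrained perturbations. We use the following observation. Suppose that maps $h_j\in\mathcal H$ have disjoint supports shrinking to a point, and that $h_j\to\id$ in $C^1$. Then their product belongs to $\mathcal S$.

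\begin{proof}[Proof of Theorem \ref{t:stab}(a)]
Say that a map has property (D) if, for every $\tau$, its points of period $\tau$ form a discrete set. This property is preserved by conjugacies between non-wandering sets and by conjugacies between attractors.

We first show that $hf$ has (D) for generic $h\in\mathcal S$. Fix $\tau$ and $j$, and consider the orbits of period $\tau$ whose points are $1/j$-separated. They form a compact set. The condition that none of them has eigenvalue $1$ is open in $\mathcal S$. To see that it is dense, let $g=hf$ and take a finite-dimensional family $h_t\in\mathcal H$ made of local translations in balls of diameter less than $1/j$. We can choose it so that $t\mapsto(h_tg)^\tau(x)$ is a submersion for small $t$ and all $x$ near that compact set. The solutions $(x,t)$ of $(h_tg)^\tau(x)=x$ then form a $C^1$ manifold of the same dimension as the parameter space. Sard's theorem applies to its projection, and the regular values give the required maps. By Baire's theorem, (D) is generic.

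Now suppose that $f$ is not Axiom A without cycles. By Corollary \ref{c:one}, a nearby $g$ has a point $p$ of period $\tau$ and a vector $v\neq0$ with $Dg^\tau(p)v=v$. In a Darboux chart centred at $p$ we have
\[
g^\tau(2^{-j}v)=2^{-j}v+o(2^{-j}).
\]
For large $j$, Lemma \ref{l:elem}(a) gives maps $h_j\to\id$ that send $g^\tau(2^{-j}v)$ to $2^{-j}v$. They are supported in disjoint balls of radius comparable to $2^{-j}$. After composing $g$ with their product, $p$ is a limit of other points of period $\tau$. So (D) fails for some maps arbitrarily close to $f$ and holds for others. This contradicts stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}(b)]
By (a) and the $\Omega$-stability theorem, all maps $g=hf$ near $f$ satisfy Axiom A and have no cycles. For $p,q\in\Per(g)$ put
\[
I(q,p)=W^u(q)\cap W^s(p)\subset A(g),\qquad e=\dim W^u(q)-\dim W^u(p).
\]
Give $I(q,p)$ the topology induced by the product of the manifold topologies of $W^u(q)$ and $W^s(p)$. A sequence converges in it exactly when it converges in $M$ and its orbits approach those of $p$ and $q$ uniformly, in the future and in the past respectively. So a conjugacy between attractors induces homeomorphisms between these spaces. It also preserves $e$, because unstable manifolds lie in the attractor.

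For generic $h$ near $\id$, every $I(q,p)$ is a manifold of dimension $e$, which is empty if $e<0$. Indeed, transversality of given compact pieces of $W^u(q)$ and $W^s(p)$ is an open condition. For density, note that $g$ is a symplectic map from $(M,\lambda\omega)$ to $(M,\omega)$. Zehnder's local smoothing by generating functions \cite{Z} makes it $C^\infty$ near the attractor, by a small perturbation in $\mathcal S$. Non-transverse intersection points are wandering, so local translations at them move $W^u(q)$ in any direction relative to $W^s(p)$. Sard's theorem then gives density.

Suppose that $W^u(x)$ and $W^s(x')$ meet non-transversally at $y$, for some $x,x'\in\Omega(f)$. The point $y$ is wandering, so the iterates of a small ball $B$ around it are pairwise disjoint. All the perturbations below are supported in $B$. Such a perturbation $h$ replaces a disc $D^u\subset B$ of an unstable manifold by $h(D^u)$, and leaves a disc $D^s\subset B$ of a stable manifold unchanged.

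Approximate $x$ and $x'$ by periodic points $q$ and $p$. We obtain discs $D^u\subset W^u(q)$ and $D^s\subset W^s(p)$ that contain points close to $y$. At these points the discs have unit conormal vectors close to each other. Identify covectors with vectors by means of $\omega$. By Lemma \ref{l:elem}(a) and (b), after a small perturbation $D^u$ and $D^s$ pass through a common point, which we still call $y$, and have a common conormal $\xi\ne0$ there. Take a Darboux chart centred at $y$. We consider three cases.

If $e<0$, then $I(q,p)$ is already non-empty.

If $e=0$, the two discs have a common tangent vector $v\ne0$. Each of them contains points of the form $2^{-j}v+o(2^{-j})$. As in (a), a small $h\in\mathcal S$ fixes $y$ and sends those of $D^u$ to those of $D^s$ for all large $j$. So $I(q,p)$ is no longer discrete.

If $e>0$, choose $w$ with $\xi(w)=1$ and put $r_j=10^{-j}$. There are positive numbers $\delta_j\to0$ such that $|\xi|\le\delta_jr_j$ on $(D^u\cup D^s)\cap B(0,4r_j)$. Cutting off a linear Hamiltonian gives $h_j\in\mathcal H$, supported in $\{r_j/2<|z|<4r_j\}$, that equals the translation by $3\delta_jr_jw$ on $\{r_j\le|z|\le3r_j\}$. Its $C^1$ distance to $\id$ is $O(\delta_j)$. Let $h$ be the product of the $h_j$ over all large $j$. Then $h(D^u)\cap D^s$ contains $y$ and misses each of the spheres $|z|=2r_j$. So $\{y\}$ is a connected component of $I(q,p)$.

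In each case, some map arbitrarily close to $f$ has a space $I(q,p)$ that is not a manifold of dimension $e$. Such a map is not conjugate on its attractor to a generic one. This contradicts structural stability.
\end{proof}

\end{document}
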